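\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hC}{\mathbb{C}}
\newcommand{\hD}{\mathbb{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Eq}{\mathrm{Eq}}

\title{A short proof of strong well-posedness for scalar SDEs\\
driven by fractional Brownian motion and jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai and Ma (\textit{Bernoulli} \textbf{21} (2015) 303--334) obtained a unique strong solution for a scalar stochastic differential equation with non-Lipschitz drift, whose additive noise consists of a fractional Brownian motion and an independent Poisson point process. We give an elementary proof of their theorem. The noise contains an increasing function multiplied by an independent Gaussian variable. Solutions are ordered by the value of this variable, so uniqueness can fail for only countably many values. For a continuous drift the argument needs no probabilistic estimate, and for a Borel drift it needs one crude moment bound. We use no fractional calculus, change of measure, Krylov estimate or sewing lemma. The proof covers every Hurst parameter $H\in(0,1)$, every Borel drift of linear growth and every independent c\`adl\`ag perturbation, and it gives path-by-path uniqueness.

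\medskip
\noindent\textit{Keywords:} comparison theorem; fractional Brownian motion; path-by-path uniqueness; Poisson point process; stochastic differential equations.
\end{abstract}

\section{Introduction}

Our subject is the scalar stochastic differential equation (SDE)
\begin{equation}\label{SDE}
X_t=x+\int_0^t b(s,X_s)\dd s+\sigma B^H_t-L_t,\qquad t\in[0,T].
\end{equation}
Here $\sigma\neq0$, $B^H$ is a fractional Brownian motion (fBM) with Hurst parameter $H\in(0,1)$, and $L$ is a c\`adl\`ag process independent of $B^H$.

Bai and Ma \cite{BM} proposed \eqref{SDE} as a model for the reserve of an insurer. In that model $L$ is a Poisson point process of class (QL) which accumulates the claims, $b$ is the income from premiums and interest, and $B^H$ is a fluctuation with memory. Their main result \cite[Theorem 7.1]{BM} states that \eqref{SDE} has a unique strong solution in each of the following cases:
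\begin{enumerate}
\item[(i)] $H<1/2$, and $b$ is Borel with $|b(t,x)|\le K(1+|x|^\rho)$ for some $0<\rho\le1$;
\item[(ii)] $H>1/2$, and $|b(t,x)-b(s,y)|\le K(|x-y|^\alpha+|t-s|^\gamma)$ for some $1-\frac1{2H}<\alpha<1$ and $\gamma>H-\frac12$.
\end{enumerate}
We aim to prove this by the simplest possible means. The proof turns out not to distinguish the two ranges of $H$. It shows (Theorem~\ref{main}) that \emph{for every $H\in(0,1)$ and every Borel $b$ of linear growth, \eqref{SDE} has a strong solution, and for almost every path of the noise there is no other solution, adapted or not.}

Two methods are in use for such equations. The first, followed in \cite{BM}, is that of Nualart and Ouknine \cite{NO}, who built on Gy\"ongy and Pardoux \cite{GP}. One inverts the Volterra kernel of the fBM by fractional calculus and applies Girsanov's theorem to obtain weak existence and uniqueness in law. Pathwise uniqueness follows because the maximum of two solutions is a solution, and a Krylov estimate then yields a strong solution. The second method starts from the observation of Davie \cite{Davie} that integrating $b$ along the noise produces an almost Lipschitz function. Catellier and Gubinelli \cite{CG} extended it to fBM through nonlinear Young integrals, and the stochastic sewing lemma of L\^e \cite{Le} has made it much shorter; see \cite{Ger,GG,But}. It requires no regularity in time, so it can be applied to the drift $b(t,\cdot-L_t)$ with $L$ frozen. For case (ii) this is the shortest earlier route that we know.

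The work in both methods lies in a quantitative estimate: a Novikov condition in the first, and a substitute for the Lipschitz condition in the second. This is where the threshold $1-\frac1{2H}$ comes from. We avoid both estimates by a counting argument. Write $B^H=\tilde B+\xi\phi$, where $\phi$ is deterministic with $\phi'>0$ and $\xi$ is a Gaussian variable independent of $\tilde B$. With $\tilde B$ and $L$ frozen, raising $\xi$ adds a strictly positive term to the drift. If $b$ is continuous, every solution for a smaller value of $\xi$ therefore lies below every solution for a larger one. The gaps between solutions that belong to different values of $\xi$ are then disjoint, so only countably many values have a gap, and $\xi$ avoids these almost surely. This is the whole uniqueness proof in case (ii). For Borel $b$ we need only check that averages of $b$ along the noise are continuous in a weak sense, and no particular rate is required.

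Several ingredients are borrowed. Comparison under a strict inequality is classical for continuous ordinary differential equations \cite[Chapter III]{Hart}, and the delayed approximation in Section~\ref{sec:strong} is Tonelli's. The averages of $b$, and the dyadic approximation of Lipschitz paths by step functions, come from \cite{Davie,CG}. Bounding all moments by a conditional first moment is the idea behind Khasminskii's lemma and the John--Nirenberg inequality; see \cite{BLM} for its use with fBM. The closest arguments that we know are those of Alabert and Le\'on \cite{AL} and of S\"onmez and Mishura \cite{SM}. The former combine comparison with Girsanov's theorem for Brownian noise and a class of autonomous drifts. The latter prove uniqueness for $b=\operatorname{sign}$ and $H>1/2$. They also freeze all but one Gaussian coordinate and use monotonicity in it, but their monotonicity comes from that of the drift, and it supplies small-ball estimates for an iteration. Below the threshold $1-\frac1{2H}$, Butkovsky and Mytnik \cite{BMy} use couplings and stochastic sewing to prove weak uniqueness, and on the line also strong uniqueness, for classes of distributional drifts when $H\le1/2$. The preprint \cite{Weak} treats weak uniqueness for $H>1/2$. The extra generality of our theorem may overlap with what that approach gives; our main contribution is the proof.

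Section~\ref{sec:prelim} lists the three classical results that we quote and derives two properties of the noise. Section~\ref{sec:problem} turns the SDE into a deterministic equation and isolates the continuity property that we need, which is verified in Section~\ref{sec:adm}. Uniqueness is proved in Section~\ref{sec:uniq} and existence in Section~\ref{sec:strong}. For continuous $b$, and so for case (ii), Section~\ref{sec:adm} can be skipped.

\section{Preliminaries}\label{sec:prelim}

Replacing $X_t$ by $X_{Tt}/(\sigma T^H)$ and using the self-similarity of $B^H$, we may and do assume that $T=\sigma=1$. Let $\hC$ and $\hD$ be the spaces of continuous and of c\`adl\`ag real functions on $[0,1]$, and let $\|\cdot\|$ be the supremum norm. With the Skorohod topology $\hD$ is Polish, its Borel $\sigma$-field is generated by the coordinates, and $(r,w)\mapsto w_r$ is Borel. For integers $M\ge1$ and $n\ge0$ put
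\begin{align*}
\Lambda_M&=\{y\in\hC:\ y_0=0,\ |y_t-y_s|\le M|t-s|\text{ for all }s,t\},\\
\cI_n&=\{[i2^{-n},(i+1)2^{-n}):\ i=0,\dots,2^n-1\}.
\end{align*}
The set $\Lambda_M$ is compact in $\hC$ by the Arzel\`a--Ascoli theorem.

\subsection{Two facts from measure theory}

The following results are Theorems 11.6 and 21.10 in \cite{Kech}. The second serves only to settle questions of measurability.

\begin{theorem}\label{facts}
Let $S$ be a Polish space.
\begin{enumerate}
\item[\rm(i)] A class of real functions on $S$ that contains the continuous functions and is closed under pointwise limits of sequences contains all Borel functions.
\item[\rm(ii)] The projection onto $\hD$ of a Borel subset of $\hD\times S$ is measurable for the completion of every Borel probability measure on $\hD$.
\end{enumerate}
\end{theorem}

\subsection{The driving noise}

Let $Z=x+B^H-L$, and let $\mu$ be the completed law of $Z$ on $\hD$. By independence, $\mu$ is determined by $x$, $H$ and the law of $L$. To prove statements about $\mu$ we may thus choose a convenient realization of $Z$, on a complete probability space.

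We take a two-sided Brownian motion $W$ independent of $L$, and use the representation of Mandelbrot and Van Ness \cite{MVN}: for a suitable $c_H>0$, the continuous version of
\begin{equation}\label{MvN}
B^H_t=c_H\int_\R\bigl[(t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\bigr]\dd W_v,\qquad t\in\R,
\end{equation}
is an fBM on the whole line, that is, a centered Gaussian process with covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})$. Here $a_+^{H-1/2}$ means $0$ for $a\le0$. For $u\in[0,1]$ let $\cG_u$ be generated by $(W_v)_{v\le u}$, the whole path of $L$, and the null sets. Then $Z$ is adapted to $(\cG_u)$.

\begin{lem}\label{noise}
This realization has the following properties.
\begin{enumerate}
\item[\rm(i)] $Z=\tilde Z+\xi\phi$, where $\xi$ is a nondegenerate Gaussian variable independent of $\tilde Z$, and $\phi\in C^1([0,1])$ is deterministic with $\phi_0=0$ and $\min\phi'>0$.
\item[\rm(ii)] There is $C=C(H)$ such that, for Borel $f:\R\to[-1,1]$, $h>0$ and $0\le u<r\le1$,
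\[
\bigl|\E[f(Z_r+h)-f(Z_r)\mid\cG_u]\bigr|\le Ch\,(r-u)^{-H}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\xi=B^H_2-B^H_{-1}$ and $\phi_t=\E[B^H_t\xi]/\E[\xi^2]$. Then $B^H-\xi\phi$ and $\xi$ are jointly Gaussian and uncorrelated, hence independent, and $L$ is independent of the pair. So $\tilde Z=Z-\xi\phi$ is independent of $\xi$. We have $\phi_0=0$, and the covariance formula gives
\[
\phi'_t=3^{-2H}H\bigl[(1+t)^{2H-1}+(2-t)^{2H-1}\bigr]>0,\qquad t\in[0,1].
\]

(ii) By \eqref{MvN}, $Z_r$ is the sum of a $\cG_u$-measurable variable and $c_H\int_u^r(r-v)^{H-1/2}\dd W_v$. The latter is independent of $\cG_u$ and has a centered Gaussian density $p$ of variance $c_H^2(r-u)^{2H}/(2H)$. The left-hand side is therefore at most
\[
\|p(\cdot-h)-p\|_{L^1}\le h\|p'\|_{L^1}=2hp(0)=Ch\,(r-u)^{-H}.\qedhere
\]
\end{proof}

\section{The problem}\label{sec:problem}

For $w\in\hD$ we write $\Eq(w)$ for the deterministic equation
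\[
X_t=w_t+\int_0^tb(r,X_r)\dd r\qquad\text{for all }t\in[0,1].
\]
The integral is required to converge absolutely, so $X-w$ is continuous for every solution $X$. The SDE \eqref{SDE} is $\Eq(Z)$.

\begin{defn}
Given $B^H$ and $L$ on a complete probability space, a \emph{strong solution} of \eqref{SDE} is a process that solves $\Eq(Z)$ almost surely and is adapted to the augmented filtration of $(B^H,L)$. We say that \emph{path-by-path uniqueness} holds if $\Eq(w)$ has at most one solution for $\mu$-almost every $w$.
\end{defn}

From now on we impose only the following condition.

\begin{assum}\label{assume}
The function $b:[0,1]\times\R\to\R$ is Borel, and there is $K>0$ such that $|b(t,x)|\le K(1+|x|)$ for all $(t,x)$.
\end{assum}

\begin{rem}
Conditions (i) and (ii) of the introduction, which make up \cite[Assumption 3.1]{BM}, both imply Assumption~\ref{assume} with a larger $K$. In case (ii), $b$ is also continuous. We shall not use the Poisson structure of $L$ or the moment conditions placed on it in \cite{BM}.
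\end{rem}

Let $X$ solve $\Eq(w)$ and put $y=X-w$. The function $F(t)=1+\|w\|+\sup_{r\le t}|y_r|$ satisfies $F(t)\le1+\|w\|+K\int_0^tF(r)\dd r$, so $F\le e^K(1+\|w\|)$ by Gronwall's inequality. Since $|y'|\le KF$ almost everywhere,
\begin{equation}\label{apriori}
y\in\Lambda_M\qquad\text{whenever }M\ge Ke^K(1+\|w\|).
\end{equation}
Thus $b$ is only ever integrated along Lipschitz perturbations of $w$. For an interval $I$ and a bounded Borel function $y$ on it, write
\[
A_I(y)=\frac1{|I|}\int_Ib(r,w_r+y_r)\dd r,
\]
and set
\[
\Delta^M_n(b,w)=\sup\bigl\{|A_I(y)-A_I(z)|:\ I=[s,s+2^{-n})\in\cI_n,\ y,z\in\Lambda_M,\ |y_s-z_s|\le2M2^{-n}\bigr\}.
\]
This is a $\mu$-measurable function of $w$ by Theorem~\ref{facts}(ii), since each set $\{w:\Delta^M_n(b,w)>c\}$ is the projection of a Borel subset of $\hD\times\Lambda_M^2$.

\begin{defn}
A path $w\in\hD$ is \emph{admissible} if $\lim_{n\to\infty}\Delta^M_n(b,w)=0$ for every $M$.
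\end{defn}

\begin{rem}\label{easy}
(1) If $b$ is continuous, every $w\in\hD$ is admissible. Indeed, the paths in the supremum satisfy $|y-z|\le4M2^{-n}$ on $I$, and $b$ is uniformly continuous on $[0,1]\times[-\|w\|-M,\|w\|+M]$.

(2) If $w$ is admissible and $\psi\in\Lambda_N$ for some $N$, then $w+\psi$ is admissible, because $\Delta^M_n(b,w+\psi)\le\Delta^{M+N}_n(b,w)$.
\end{rem}

\section{Admissibility of the noise (Borel $b$)}\label{sec:adm}

We now show that almost every path is admissible even when $b$ is discontinuous. We use the realization of Lemma~\ref{noise} and form the averages $A_I$ with $w=Z$. The first lemma concerns constant perturbations.

\begin{lem}\label{moment}
Suppose that $|b|\le1$. For every interval $I=[s,s+h)\subset[0,1]$, every $a\in\R$ and every integer $k\ge1$,
\[
\E|A_I(a+h)-A_I(a)|^{2k}\le C(H,k)\,h^{(1-H)k}.
\]
\end{lem}

\begin{proof}
Put $g_r=b(r,Z_r+a+h)-b(r,Z_r+a)$ and $G_t=\int_s^tg_r\dd r$ for $t\in[s,s+h]$. Two applications of the chain rule give
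\[
G_t^{2k}=2k(2k-1)\int_s^t\!\int_u^tG_u^{2k-2}g_u\,g_r\dd r\dd u.
\]
The factor $G_u^{2k-2}g_u$ is $\cG_u$-measurable and $|g_u|\le2$. Conditioning on $\cG_u$ and using Lemma~\ref{noise}(ii), we obtain, with constants depending on $H$ and $k$,
\[
\E G_t^{2k}\le C\int_s^t\E G_u^{2k-2}\int_u^th\,(r-u)^{-H}\dd r\dd u
\le Ch^{3-H}\sup_{s\le u\le s+h}\E G_u^{2k-2}.
\]
By induction on $k$, $\E G_t^{2k}\le Ch^{(3-H)k}$. Take $t=s+h$ and divide by $h^{2k}$.
\end{proof}

\begin{lem}\label{chain}
There are $\theta=\theta(H)>0$ and $C=C(H,M)$ such that, for every Borel $b$ with $|b|\le1$ and every $n$,
\begin{equation}\label{bound}
\E\,\Delta^M_n(b,Z)\le C2^{-\theta n}.
\end{equation}
\end{lem}

\begin{proof}
(1) Suppose first that $b$ is continuous. Let $Q_m=2^{-m}\mathbb Z\cap[-M,M]$ and
\[
S_m=\max\bigl\{|A_J(a+2^{-m})-A_J(a)|:\ J\in\cI_m,\ a\in Q_m,\ a<M\bigr\}.
\]
This is a maximum of $2M4^m$ terms. Fix an integer $k\ge3/(1-H)$ and let $\theta=1/(2k)$. By Lemma~\ref{moment},
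\begin{equation}\label{Sm}
\E S_m\le\bigl(2M4^m\,C(H,k)\,2^{-3m}\bigr)^{1/(2k)}=C2^{-\theta m}.
\end{equation}

Let $I\in\cI_n$ and $y,z\in\Lambda_M$ be as in the definition of $\Delta^M_n$. Let $y^m$ be the step function equal to $2^{-m}\lfloor2^my_u\rfloor\in Q_m$ on each $[u,u+2^{-m})\in\cI_m$, and define $z^m$ likewise. Then $|y^m-y|\le2M2^{-m}$. On each $J\in\cI_m$, the functions $y^m$ and $y^{m-1}$ are therefore constants in $Q_m$ at most $6M$ grid steps apart, so $|A_J(y^m)-A_J(y^{m-1})|\le6MS_m$. Averaging over $J\subset I$ gives
\[
|A_I(y^m)-A_I(y^{m-1})|\le6MS_m,\qquad m>n,
\]
and the same holds for $z$. On $I$, the constants $y^n$ and $z^n$ are at most $3M$ steps apart in $Q_n$, so $|A_I(y^n)-A_I(z^n)|\le3MS_n$. Since $b$ is bounded and continuous, $A_I(y^m)\to A_I(y)$ and $A_I(z^m)\to A_I(z)$. Summing the increments yields
\[
\Delta^M_n(b,Z)\le12M\sum_{m\ge n}S_m.
\]
Now \eqref{bound} follows from \eqref{Sm}, with a constant that does not depend on $b$.

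(2) Suppose that Borel functions $b_j$ with $|b_j|\le1$ satisfy \eqref{bound} with this constant and converge pointwise to $b$. By bounded convergence, each average $A_I(y)$ formed with $b_j$ converges to the one formed with $b$, for all $w$ and $y$. Hence
\[
\Delta^M_n(b,w)\le\liminf_{j\to\infty}\Delta^M_n(b_j,w),\qquad w\in\hD,
\]
and $b$ satisfies \eqref{bound} by Fatou's lemma. To finish, apply Theorem~\ref{facts}(i) to the class of Borel functions $f$ on $[0,1]\times\R$ for which $(f\wedge1)\vee(-1)$ satisfies \eqref{bound}.
\end{proof}

\begin{theorem}\label{adm}
Under Assumption~\ref{assume}, $\mu$-almost every path is admissible.
\end{theorem}

\begin{proof}
Let $b_N=(b\wedge N)\vee(-N)$. Lemma~\ref{chain}, applied to $b_N/N$, shows that $\sum_n\Delta^M_n(b_N,Z)$ has finite expectation. So almost surely $\Delta^M_n(b_N,Z)\to0$ for all integers $M,N\ge1$. Finally, $\Delta^M_n(b,Z)=\Delta^M_n(b_N,Z)$ for all $n$ as soon as $N\ge K(1+\|Z\|+M)$.
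\end{proof}

\section{Comparison and path-by-path uniqueness}\label{sec:uniq}

Admissibility can take the place of continuity in the classical comparison theorem.

\begin{lem}\label{compare}
Let $w$ be admissible, and let $\psi\in C^1([0,1])$ satisfy $\psi_0=0$ and $\varepsilon:=\min\psi'>0$. If $X$ solves $\Eq(w)$ and $\bar X$ solves $\Eq(w+\psi)$, then $X\le\bar X$ on $[0,1]$.
\end{lem}

\begin{proof}
By \eqref{apriori}, $y=X-w$ and $z=\bar X-w$ belong to $\Lambda_M$ for some $M$. Their difference $D=z-y$ is $2M$-Lipschitz, and $D_0=0$. Take any $n$ with $\Delta^M_n(b,w)\le\varepsilon$ and put $h=2^{-n}$.

Let $I=[s,s+h)\in\cI_n$ and suppose that $D_s\ge0$. If $D_s>2Mh$, then $D_{s+h}\ge0$ by the Lipschitz bound. If $D_s\le2Mh$, the two equations give
\[
D_{s+h}=D_s+(\psi_{s+h}-\psi_s)+h\bigl[A_I(z)-A_I(y)\bigr]\ge h\bigl[\varepsilon-\Delta^M_n(b,w)\bigr]\ge0.
\]
By induction, $D\ge0$ at all multiples of $2^{-n}$. Since $n$ can be arbitrarily large and $D$ is continuous, $D\ge0$ everywhere.
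\end{proof}

\begin{theorem}\label{uniq}
Under Assumption~\ref{assume}, path-by-path uniqueness holds for \eqref{SDE}.
\end{theorem}

\begin{proof}
Let $U$ be the set of $w\in\hD$ for which $\Eq(w)$ has more than one solution. It is the projection of the set of $(w,y,z)\in\hD\times\hC^2$ such that $y\ne z$ and both $w+y$ and $w+z$ solve $\Eq(w)$. This set is Borel, as the equation need only be tested at rational times. By Theorem~\ref{facts}(ii), $U$ is $\mu$-measurable, so it contains a Borel set $V$ with $\mu(V)=\mu(U)$.

Let $\phi$ be as in Lemma~\ref{noise}(i). We claim that, for admissible $w$,
\begin{equation}\label{count}
\{\lambda\in\R:\ w+\lambda\phi\in U\}\quad\text{is at most countable.}
\end{equation}
Two distinct solutions of the same equation differ at a rational time, because their difference is continuous. To each $\lambda$ in the set we can therefore assign a pair of rationals $(t,q)$ such that, at time $t$, one solution of $\Eq(w+\lambda\phi)$ is strictly above $q$ and another is strictly below $q$. Suppose that $\lambda<\lambda'$ receive the same pair. Then at time $t$ some solution for $\lambda$ is above $q$ and some solution for $\lambda'$ is below $q$. This contradicts Lemma~\ref{compare}, applied with $\psi=(\lambda'-\lambda)\phi$ to the path $w+\lambda\phi$, which is admissible by Remark~\ref{easy}(2). So the assignment is injective, and \eqref{count} follows.

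Now write $Z=\tilde Z+\xi\phi$ as in Lemma~\ref{noise}(i). The path $Z$ is almost surely admissible, by Remark~\ref{easy}(1) if $b$ is continuous and by Theorem~\ref{adm} in general. By Remark~\ref{easy}(2), so is $\tilde Z$. The variable $\xi$ is independent of $\tilde Z$ and has a density $p_\xi$, so Fubini's theorem and \eqref{count} give
\[
\mu(U)=\hP(\tilde Z+\xi\phi\in V)=\E\int_\R\mathbf 1_V(\tilde Z+\lambda\phi)\,p_\xi(\lambda)\dd\lambda=0.\qedhere
\]
\end{proof}

\section{Existence of strong solutions}\label{sec:strong}

Theorems~\ref{adm} and~\ref{uniq} concern only the law $\mu$, so we can now return to the probability space on which the noise was given. The main result contains \cite[Theorem 7.1]{BM}.

\begin{theorem}\label{main}
Let $H\in(0,1)$ and $x\in\R$. On a complete probability space, let $B^H$ be an fBM and let $L$ be a c\`adl\`ag process independent of it. Under Assumption~\ref{assume}, the SDE \eqref{SDE} has a strong solution $X$, and for almost every $\omega$ the path $X(\omega)$ is the only solution of $\Eq(Z(\omega))$. In particular, the strong solution is unique.
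\end{theorem}

The solution is the limit of an explicit scheme. For $w\in\hD$ and $j\ge1$, define $y^{(j)}=y^{(j)}(w)$ by
\begin{equation}\label{Tonelli}
y^{(j)}_t=\int_0^tb\bigl(r,w_r+z^{(j)}_r\bigr)\dd r,\qquad z^{(j)}_r=y^{(j)}_{(r-1/j)\vee0}.
\end{equation}
Starting from $y^{(j)}_0=0$, this determines $y^{(j)}$ successively on $[0,1/j]$, $[1/j,2/j]$, and so on. By the same induction and Fubini's theorem, $y^{(j)}_t(w)$ is a measurable function of $(w_r)_{r\le t}$.

\begin{lem}\label{exist}
If $w$ is admissible and $\Eq(w)$ has at most one solution, then $w+y^{(j)}(w)$ converges uniformly to a solution of $\Eq(w)$.
\end{lem}

\begin{proof}
The proof of \eqref{apriori} applies unchanged to \eqref{Tonelli}. Hence all $y^{(j)}$ and $z^{(j)}$ lie in one compact set $\Lambda_M$, and $\|y^{(j)}-z^{(j)}\|\le M/j$. Let $y\in\Lambda_M$ be the limit of a subsequence of $(y^{(j)})$. Along this subsequence $z^{(j)}\to y$ as well.

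Let $t\in[0,1]$ be dyadic, and let $n$ be so large that $t$ is a multiple of $2^{-n}$. Once $\|z^{(j)}-y\|\le2M2^{-n}$, we have
\[
\Bigl|y^{(j)}_t-\int_0^tb(r,w_r+y_r)\dd r\Bigr|
\le\sum_{I\in\cI_n,\ I\subset[0,t)}2^{-n}\bigl|A_I(z^{(j)})-A_I(y)\bigr|\le\Delta^M_n(b,w).
\]
Let $j\to\infty$ along the subsequence, and then $n\to\infty$. We find that $w+y$ satisfies $\Eq(w)$ at dyadic times, and hence at all times, since $y$ and the integral are continuous. By the uniqueness hypothesis, the sequence $(y^{(j)})$ has only one limit point in the compact set $\Lambda_M$, so it converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{adm} (or Remark~\ref{easy}(1), if $b$ is continuous) and Theorem~\ref{uniq}, there is an event of probability one on which $Z$ is admissible and $\Eq(Z)$ has at most one solution. Put $X=Z+\lim_jy^{(j)}(Z)$ on this event, and $X=Z$ elsewhere. By Lemma~\ref{exist}, on this event the limit exists and $X$ is the only solution of $\Eq(Z)$. Each $y^{(j)}_t(Z)$ is a measurable function of $(B^H_r,L_r)_{r\le t}$, so $X$ is adapted to the augmented filtration of $(B^H,L)$.
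\end{proof}

\begin{rem}
(1) On any probability space carrying independent $B^H$ and $L$, every solution of \eqref{SDE} equals $Z+\lim_jy^{(j)}(Z)$ almost surely, and the maps $y^{(j)}$ depend only on $b$. Weak existence, uniqueness in law and pathwise uniqueness \cite[Theorems 4.1, 5.1, 6.1 and 6.2]{BM} therefore follow as well.

(2) The proof relies on the order of the real line, and so does the extra generality of the theorem. In the plane, for $H>1/2$ and $0\le\alpha<1-\frac1{2H}$, Hess-Childs and Rowan \cite{HR} construct bounded drifts, $\alpha$-H\"older in space, for which pathwise uniqueness fails.
\end{rem}

\end{document}
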